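\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\gr}{\gamma_\rho}
\newcommand{\sHom}{\mathscr{H}\!om}
\newcommand{\sExt}{\mathscr{E}\!xt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{questionintro}{Question}

\title{Brill--Noether special varieties with canonical curve sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

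\begin{document}

\begin{abstract}
A polarized K3 surface is Brill--Noether general in the sense of Mukai exactly when its smooth hyperplane sections are Brill--Noether general curves. This was proved by Haburcak in genus $\le 19$ and by Shatova in every genus. We prove the equivalence for integral varieties with canonical curve sections of any dimension, with arbitrary singularities and in any characteristic. Double covers of quadrics of rank $\ge5$ are the only exceptions. On a normal surface, the equivalence holds for every hyperplane section, reducible and non-reduced ones included. As an application, any one hyperplane section of a canonical curve determines its Clifford index and whether it is Brill--Noether general.
\end{abstract}

\maketitle

\section*{Introduction}

A smooth curve of genus $g$ is \emph{Brill--Noether special} if it carries a $g^r_d$ with $\rho(g,r,d)=g-(r+1)(g-d+r)<0$, or equivalently a line bundle $A$ with $h^0(A)h^1(A)>g$. The work of Lazarsfeld \cite{Laz} and of Green and Lazarsfeld \cite{GL} suggests that, for a curve on a K3 surface, such line bundles should be explained by line bundles on the surface. In his study of Fano threefolds, Mukai \cite[Definition~3.8]{Muk} introduced the corresponding notion for a polarized K3 surface $(S,H)$ of genus $g$: it is Brill--Noether special if $h^0(L)h^0(H-L)>g$ for some line bundle $L\ne\OO_S,H$. The following question is attributed to him, see \cite[Remark~10.2]{JK}.

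\begin{questionintro}\label{question}
If some smooth curve in $|H|$ is Brill--Noether special, must $(S,H)$ be Brill--Noether special?
\end{questionintro}

Haburcak \cite{Hab1} gave a positive answer for $g\le19$, and Shatova \cite{Sha} did so for quasi-polarized K3 surfaces of every genus. Haburcak \cite{Hab2} then found a second proof, and showed that the least Clifford index of a Brill--Noether special line bundle is the same on all smooth curves in $|H|$. In positive characteristic, Tanaka \cite{Tan} proved that the smooth hyperplane sections of a smooth anticanonically embedded prime Fano threefold are Brill--Noether general, as are the smooth curves in which two of them meet. These results concern smooth curves on smooth surfaces. We remove the smoothness assumptions on both, and allow the ambient variety to have any dimension.

We work over an algebraically closed field $k$ of arbitrary characteristic. A \emph{variety with canonical curve sections} of dimension $n\ge1$ and genus $g$ is an integral projective Gorenstein scheme $X$ with an ample and globally generated line bundle $H=\OO_X(1)$ of degree $2g-2$ such that
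\[
\omega_X\cong\OO_X(2-n),\qquad H^i(X,\OO_X(j))=0\quad\text{for }0<i<n\text{ and }j\in\mathbb Z.
\]
Examples are K3 surfaces and their integral Gorenstein degenerations with $H^1(\OO)=0$, polarized by an ample integral curve, complex Gorenstein canonical Fano threefolds with $|-K_X|$ basepoint free, and cones over canonical curves. We do not assume that $X$ is normal or smoothable. We call $(X,H)$ \emph{exceptional} if $g=3$ and $|H|$ maps $X$ two-to-one onto a quadric of rank $\ge5$, that is, one whose equation cannot be written in four variables. This forces $n\ge3$.

Mukai's definition makes sense on $X$ if one uses torsion free sheaves of rank one. On a curve section which is not integral, one uses semistable sheaves of rank one, which are the points of the compactified Jacobian. In both cases we write $\gr$ for the least Clifford index of a Brill--Noether special sheaf, so that $\gr=\infty$ means Brill--Noether general. See Section~\ref{sec:special} for the definitions. A curve section $C$ is \emph{admissible} if it lies on a surface section that is smooth at the generic points of $C$. Every reduced curve section is admissible, and so is every member of $|H|$ on a normal surface.

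\begin{theoremintro}\label{main}
Let $(X,H)$ be a variety with canonical curve sections which is not exceptional. The following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $(X,H)$ is Brill--Noether special;
\item every curve section of $X$ is Brill--Noether special;
\item some admissible curve section of $X$ is Brill--Noether special.
\end{enumerate}
Moreover, $\gr(Y)=\gr(X)$ for every integral linear section $Y$ of positive dimension, and
\[
\gr(C)\le\gr(X)\le\max\{1,\gr(C)\}
\]
for every admissible curve section $C$.
\end{theoremintro}

The exceptional varieties really are counterexamples, see Remark~\ref{rem:exceptional}. For $n=2$, the theorem contains the positive answer to Question~\ref{question} and the constancy results of \cite{GL,Hab2}. On a smooth K3 surface it extends them to singular members of $|H|$. In higher dimension it shows, for instance, that if $X$ is normal and not exceptional and its class group is $\mathbb ZH$, then all its integral linear sections are Brill--Noether general. This includes Tanaka's result quoted above.

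Allowing singular surfaces also gives information about smooth curves that lie on no K3 surface. Applying Theorem~\ref{main} to cones, we obtain the following.

\begin{theoremintro}\label{points}
Let $C,C'\subset\P^{g-1}$ be smooth canonical curves of genus $g\ge4$, and suppose that $C\cap\Pi=C'\cap\Pi$ as schemes for some hyperplane $\Pi$. Then $\gr(C)=\gr(C')$. In particular, $C$ and $C'$ have the same Clifford index, and one is Brill--Noether general if and only if the other is.
\end{theoremintro}

Applying it to a tangent developable, which is not normal, we find that a $g$-cuspidal rational curve in odd characteristic $p$ is Brill--Noether general exactly when $2p\ge g+2$ (Corollary~\ref{cusps}).

As in \cite{Sha}, the proof filters a Lazarsfeld--Mukai sheaf and looks for a special sheaf among the factors. There the filtration comes from endomorphisms and is controlled by the Mukai pairing, which is not available on our varieties. We construct it instead by linear algebra over the function field, and control the factors through their degrees and a lemma of Paranjape and Ramanan \cite{PR}. Lazarsfeld's endomorphism argument is needed once, and only when $n\ge3$. The Lazarsfeld--Mukai construction along a K3 divisor of a Fano threefold is also used in \cite{BKM,Tan}.

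We do not know whether admissibility can be dropped from (iii). It is a restriction only for non-reduced curves, and only when $X$ is not a normal surface.

\subsection*{Outline}
Section~\ref{sec:special} contains the definitions and the behavior of special sheaves under restriction. Section~\ref{sec:numerical} reduces the lifting problem to a numerical one and settles the hyperelliptic case. Lazarsfeld--Mukai sheaves are constructed and filtered in Section~\ref{sec:LM}, and lifts are extracted from the filtration in Section~\ref{sec:lifts}. Theorems~\ref{main} and~\ref{points} are proved in Section~\ref{sec:proof}.

\section{Brill--Noether special varieties}\label{sec:special}

From now on $(X,H)$ is a variety with canonical curve sections of dimension $n$ and genus $g$, with function field $K$. A \emph{linear section} of dimension $j\ge1$ is a $j$-dimensional intersection $Y$ of $n-j$ members of $|H|$. The vanishing of intermediate cohomology passes to $Y$, and shows that $\bigoplus_i H^0(\OO_Y(i))$ is the quotient of $\bigoplus_i H^0(\OO_X(i))$ by the $n-j$ equations of $Y$. Thus an integral linear section is again a variety with canonical curve sections, and its linear sections are linear sections of $X$. A curve section $C$ has $h^0(\OO_C)=1$ and $\omega_C\cong H|_C$. Hence $h^0(X,H)=g+n-1$, and $|H|$ defines a finite morphism $\phi\colon X\to\P^{g+n-2}$.

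\begin{lemma}\label{bertini}
A linear section containing an integral curve section is integral. If $n\ge2$, a general member of $|H|$ is integral.
\end{lemma}

\begin{proof}
Linear sections are Cohen--Macaulay, so it is enough to prove irreducibility and to find a smooth point. If $Y$ contains the integral curve section $C$, then $C$ is a linear section of $Y$. So every component of $Y$ contains $C$, and $Y$ is smooth at the smooth points of $C$. This gives the first claim.

For $n\ge2$, a general member of $|H|$ is irreducible by Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jou}. As $\phi(X)$ is nondegenerate, it has degree $\ge g-1$, so $\deg\phi\le2$. In characteristic $p$ we have $[K:K^p]=p^n>2$, so in every characteristic $d\phi$ is nonzero at a general point. Hence some member of $|H|$, and therefore a general one, has a smooth point.
\end{proof}

Rank one sheaves on integral schemes are always assumed torsion free. For such a sheaf $L$ on $X$, put $L^\vee=\sHom(L,\OO_X)$ and $L^\dagger=\sHom(L,H)$.

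\begin{defn}\label{def:special}
A rank one sheaf $L$ on $X$ is \emph{Brill--Noether special} if
\[
h^0(L)\ge2,\qquad h^0(L^\dagger)\ge2,\qquad h^0(L)\,h^0(L^\dagger)>g.
\]
Its \emph{Clifford index} is $\gamma(L)=g+1-h^0(L)-h^0(L^\dagger)$. We let $\gr(X)$ be the infimum of $\gamma(L)$ over all such $L$. We call $(X,H)$ \emph{Brill--Noether special} if such an $L$ exists, and \emph{Brill--Noether general} otherwise.
\end{defn}

\begin{remark}
Let $S$ be an integral projective Gorenstein surface with $\omega_S\cong\OO_S$ and $H^1(\OO_S)=0$, and let $H=\OO_S(C)$ be ample with $C$ integral. The restriction sequences to $C$ and Serre duality give $H^1(\OO_S(j))=0$ for all $j$, and $H$ is globally generated because $\omega_C$ is \cite{Har}. So $(S,H)$ has canonical curve sections. If $S$ is smooth, Definition~\ref{def:special} agrees with Mukai's. Quasi-polarized K3 surfaces are covered by contracting the curves orthogonal to $H$.
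\end{remark}

\begin{defn}\label{def:curve}
Let $C$ be any curve section. A pure one-dimensional sheaf $A$ on $C$ has \emph{rank one} if it has the same length as $\OO_C$ at each generic point. It is \emph{semistable} if $\chi(A')/e(A')\le\chi(A)/e(A)$ for all nonzero $A'\subset A$, where $\chi(A'(j))=e(A')j+\chi(A')$. A semistable rank one sheaf $A$ is \emph{Brill--Noether special} if $h^0(A)h^1(A)>g$. We put $\gamma(A)=g+1-h^0(A)-h^1(A)$, and define $\gr(C)$ and Brill--Noether special curves as above.
\end{defn}

We use Clifford's theorem in the following form.

\begin{theorem}[{\cite[Appendix]{EKS}}]\label{clifford}
Let $A$ be a rank one sheaf on an integral Gorenstein curve $C$ of genus $g$, with $h^0(A),h^1(A)\ge1$. Then $h^0(A)+h^1(A)\le g+1$. If equality holds and $h^0(A),h^1(A)\ge2$, then the canonical map of $C$ is a double cover of a rational normal curve.
\end{theorem}

Since $h^1(A)=h^0(A^\dagger)$, it follows that Definitions~\ref{def:special} and~\ref{def:curve} agree on an integral curve $C$, and that $\gr(C)\ge0$.

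The \emph{degree} of a coherent sheaf $F$ on $X$ is defined by
\[
\chi(F(j))-\rk(F)\,\chi(\OO_X(j))=\deg(F)\,\frac{j^{n-1}}{(n-1)!}+\text{lower order terms}.
\]
It is additive in exact sequences, and for a torsion sheaf it is the $H$-degree of the associated cycle of codimension one. Let $L$ and $M$ be rank one sheaves. A nonzero map $L\to M$ gives $\deg L\le\deg M$, with equality only if it is an isomorphism in codimension one. As $\OO_X$ satisfies $S_2$, it follows that $h^0(L)\ge2$ implies $\deg L>0$. If $M$ is invertible in codimension one, then
\begin{equation}\label{dual}
\deg\sHom(L,M)=\deg M-\deg L,
\end{equation}
because dualizing fractional ideals over a one-dimensional Gorenstein local ring preserves the lengths of their quotients.

\begin{lemma}\label{restrict}
Let $n\ge2$, let $Y\in|H|$ be integral, let $L$ be a rank one sheaf on $X$, and let $L_Y$ be $L|_Y$ modulo torsion. Then the degree of $L_Y$ on $Y$ is at most $\deg L$, and $h^0(L_Y)\ge h^0(L)$ if $\deg L<2g-2$. If $L$ is Brill--Noether special, then $h^0(L_Y)\ge h^0(L)$ and $h^0((L_Y)^\dagger)\ge h^0(L^\dagger)$. In particular $\gr(Y)\le\gr(X)$.
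\end{lemma}

\begin{proof}
The variety $X$ is regular at the generic point of $Y$, so $L_Y$ has rank one and the natural map $(L^\dagger)_Y\to(L_Y)^\dagger$ is injective. The sequence $0\to L(-1)\to L\to L|_Y\to0$ shows that $L|_Y$ has degree $\deg L$ on $Y$, which gives the first claim. The kernel of $L\to L_Y$ has degree $\deg L-(2g-2)$, so it has no sections when this is negative. If $L$ is Brill--Noether special, then $L$ and $L^\dagger$ have positive degrees with sum $2g-2$, so the above applies to both.
\end{proof}

\section{Numerically special sheaves}\label{sec:numerical}

The sheaves we construct will at first be special only in a numerical sense. For real $h>0$ put
\[
f_h(r)=r+\frac{hr}{r+1}=h+r-\frac{h}{r+1}.
\]
On $[0,\infty)$ this function is increasing and concave, and it vanishes at $0$, so it is subadditive. It also increases with $h$. The inequality $\rho(g,r,d)<0$ is equivalent to $d<f_g(r)$.

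\begin{defn}
Let $c$ be an integer. A rank one sheaf $L$ on $X$ with $h^0(L)=r+1$ and $\deg L=d$ is \emph{$c$-special} if
\[
r\ge1,\qquad d<2g-2,\qquad d<f_g(r),\qquad d-2r\le c.
\]
\end{defn}

\begin{remark}\label{zero}
If $r\ge1$, $d<2g-2$ and $d\le2r$, then $L$ is $0$-special, since $f_g(r)\ge f_g(d/2)>d$.
\end{remark}

\begin{lemma}\label{numres}
If $X$ carries a $c$-special sheaf, then $\gr(C)\le c$ for every integral curve section $C$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{bertini} and~\ref{restrict}, successive restriction gives a $c$-special sheaf on $C$. Now apply Riemann--Roch.
\end{proof}

The next result replaces Riemann--Roch on $X$.

\begin{prop}\label{RR}
Let $c\ge1$, and suppose that $\gr(C)\ge c$ for every integral curve section $C$. If $L$ is $c$-special, with $h^0(L)=r+1$ and $\deg L=d$, then $h^0(L^\dagger)\ge g-d+r$. Consequently $L$ is Brill--Noether special and $\gamma(L)\le c$.
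\end{prop}

\begin{proof}
We prove the inequality by induction on $n$. For $n=1$ it is Riemann--Roch. Let $n\ge2$. We first show that $H^1(L^\vee)=0$.

A nonzero section of $L$ identifies $L^\vee$ with the ideal of a subscheme $\Gamma$. Since $L^\vee$ satisfies $S_2$, the sheaf $\OO_\Gamma$ is pure of codimension one, and it has degree $d$ by \eqref{dual}. As $H^1(\OO_X)=0$, we must show that $H^0(\OO_\Gamma)=k$. If not, this finite dimensional algebra contains a zero divisor $u\ne0$. The image and cokernel of multiplication by $u$ give an exact sequence
\[
0\to\OO_{Z_1}\to\OO_\Gamma\to\OO_{Z_2}\to0.
\]
The degrees $d_1,d_2$ of the outer terms equal those of the nonzero subsheaves $\operatorname{im}u$ and $\ker u$ of $\OO_\Gamma$. So they are positive, and $d_1+d_2=d$. Let $L_i$ be the dual of the ideal of $Z_i$. It has degree $d_i$, and $h^0(L_i)=r_i+1$ with $r_i=\dim\Ext^1(\OO_{Z_i},\OO_X)$. Likewise
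\[
r\le h^0(L^{\vee\vee})-1=\dim\Ext^1(\OO_\Gamma,\OO_X)\le r_1+r_2.
\]
Thus $d_1+d_2<f_g(r_1)+f_g(r_2)$, and after renumbering $d_1<f_g(r_1)$. Then $L_1$ is $(d_1-2r_1)$-special, so $d_1-2r_1\ge c$ by Lemma~\ref{numres}. Hence $d_2-2r_2\le d-2r-c\le0$, and $L_2$ is $0$-special by Remark~\ref{zero}. This contradicts Lemma~\ref{numres}, as $c\ge1$.

Now choose an integral $Y\in|H|$ containing no associated point of $\sExt^1(L,\OO_X)$. Applying $\sHom(L,-)$ to $0\to\OO_X\to H\to H|_Y\to0$ gives an exact sequence
\[
0\to L^\vee\to L^\dagger\to(L_Y)^\dagger\to0.
\]
The sheaf $L_Y$ is $c$-special, with at least $r+1$ sections and degree at most $d$. By induction, $h^0(L^\dagger)=h^0((L_Y)^\dagger)\ge g-d+r$.

Finally, $(r+1)(g-d+r)>g$. If $g-d+r$ were $1$, we would get $r\ge g$ and $d\ge2g-1$. So $g-d+r\ge2$, and $L$ is Brill--Noether special with $\gamma(L)\le d-2r\le c$.
\end{proof}

Clifford index zero can be treated directly.

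\begin{prop}\label{hyper}
If $X$ is not exceptional and has an integral curve section $C$ with $\gr(C)=0$, then $\gr(X)\le0$.
\end{prop}

\begin{proof}
Here $g\ge3$, and by Theorem~\ref{clifford} we may identify $H^0(\omega_C)$ with the forms of degree $g-1$ in two variables $x,y$. Put $R_1=H^0(X,H)$. Let $s_1,\dots,s_{n-1}\in R_1$ be the equations of $C$, and let $s_n,s_{n+1}\in R_1$ lift $x^{g-1},y^{g-1}$. Every form of degree $2g-2$ lies in the ideal $(x^{g-1},y^{g-1})$, so $R_1\cdot R_1\subset\sum s_iR_1$. The homogeneous coordinate ring of $\phi(X)$ is therefore generated, as a module over $k[s_1,\dots,s_{n+1}]$, by $1$ and $g-2$ linear forms. Hence $\phi(X)$ has the minimal degree $g-1$, and $\deg\phi=2$.

A variety of minimal degree is a quadric, a rational normal scroll, the Veronese surface, or a cone over one of these \cite{EH87}. Quadrics of rank $\le4$ are scrolls or cones over scrolls. As $X$ is not exceptional, $\phi(X)$ is thus the rank one locus of an $a\times b$ matrix of linear forms with linearly independent rows and linearly independent columns. Here $(a,b)=(2,g-1)$, or $(a,b)=(3,3)$ and $g=5$. The image $L$ of the induced map $\OO_X^{\oplus a}\to H^{\oplus b}$ has $h^0(L)\ge a$ and $h^0(L^\dagger)\ge b$. In both cases $ab>g$ and $a+b=g+1$.
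\end{proof}

\begin{remark}\label{rem:exceptional}
If $X$ is exceptional, each integral curve section is a double cover of a conic, and so has $\gr=0$. But $X$ is Brill--Noether general. Indeed, multiplying two independent sections of $L$ by two independent sections of $L^\dagger$ would give a $2\times2$ matrix of linear forms whose determinant is a nonzero quadric of rank $\le4$ containing $\phi(X)$.
\end{remark}

\section{Lazarsfeld--Mukai sheaves and their filtrations}\label{sec:LM}

In this section and the next, $n\ge2$. For a torsion free sheaf $E$ of rank $a$, let $E_K$ be its generic fiber, and let $\det E$ be the image of $\bigwedge^aE$ in $\bigwedge^aE_K$.

\begin{defn}
A \emph{pair of type $(a,b)$} consists of a torsion free sheaf $E$ of rank $a\ge1$ and a subspace $W\subset H^0(E)$ of dimension $a+b$. It is \emph{mobile} if $\dim_k\lambda(W)\ge2$ for every nonzero $K$-linear map $\lambda\colon E_K\to K$. It is \emph{uniform} if $b\ge1$ and every $a$-dimensional subspace of $W$ spans $E_K$ over $K$.
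\end{defn}

In a mobile pair, $W$ spans $E_K$ and $b\ge1$.

Let $P\ne0$ be a pure sheaf of codimension one on $X$, and put $P^D=\sExt^1(P,\OO_X)$. We call $P$ \emph{primitive} if, at each generic point of its support, $X$ is regular and both $P$ and $P^D$ are generated by global sections. Put $a=h^0(P^D)$ and $b=h^0(P)$. Since $\Ext^1(P,\OO_X)=H^0(P^D)$, there is a universal extension
\begin{equation}\label{LM}
0\to\OO_X^{\oplus a}\to E\to P\to0.
\end{equation}
We call $(E,W)$, with $W=H^0(E)$, the \emph{Lazarsfeld--Mukai pair} of $P$.

\begin{lemma}\label{LMprops}
If $P$ is primitive, then $(E,W)$ is a mobile pair of type $(a,b)$. The sheaf $E$ is locally free in codimension one, and $\deg E=\deg\det E=\deg P$. If $P$ has the same codimension one cycle as some $Y\in|H|$, then $\det E\subset\OO_X(Y)\cong H$.
\end{lemma}

\begin{proof}
Dualizing \eqref{LM} gives
\[
0\to E^\vee\to H^0(P^D)\otimes\OO_X\xrightarrow{\ ev\ }P^D\to\sExt^1(E,\OO_X)\to0.
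\]
Thus $H^0(E^\vee)=0$, and $\sExt^1(E,\OO_X)$ vanishes at the generic points of the support of $P$. The local rings there are discrete valuation rings, so $E$ is locally free in codimension one. The torsion of $E$ embeds in the pure sheaf $P$, and is therefore zero.

Since $H^1(\OO_X)=0$, the space $W$ has dimension $a+b$ and generates $E$ in codimension one. Suppose that $\dim\lambda(W)\le1$. After rescaling $\lambda$, we have $\lambda(W)\subset k$. Then $\lambda$ maps $E$ to $\OO_X$ in codimension one, hence everywhere, and so $\lambda=0$. Thus the pair is mobile.

Finally, \eqref{LM} gives an inclusion $\OO_X\subset\det E$ whose cokernel has the same codimension one cycle as $P$. This proves the claim on degrees. If that cycle is the one of $Y$, then the subsheaves $\det E$ and $\OO_X(Y)$ of $K$ agree in codimension one, so the first is contained in the second.
\end{proof}

\begin{lemma}\label{filtration}
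A mobile pair $(E,W)$ has a filtration $0=F_0\subset\dots\subset F_m=E$ such that each $E_i=F_i/F_{i-1}$, together with $W_i=(W\cap H^0(F_i))/(W\cap H^0(F_{i-1}))$, is a uniform pair.
\end{lemma}

\begin{proof}
We use induction on $a=\rk E$. If $(E,W)$ is not uniform, there is a subspace $V\subset W$ with $\dim_KKV<\dim_kV\le a$. Take one of least dimension, and put $N=KV$, so that $0\ne N\ne E_K$. If a nonzero linear form $\lambda$ on $N$ had $\dim\lambda(V)\le1$, then $V\cap\ker\lambda$ would be a hyperplane in $V$ spanning a proper subspace of $N$, against minimality. Hence $(E\cap N,W\cap N)$ is mobile. The quotient pair is mobile because $(E,W)$ is, and we apply the induction hypothesis to both.
\end{proof}

Part (a) of the next lemma is the argument of Paranjape and Ramanan \cite[Lemma~3.9]{PR}. We also need (b), because on a non-normal variety we have no bound for $\deg\det E$ in terms of $\deg E$.

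\begin{lemma}\label{PR}
Let $(E,W)$ be a uniform pair of type $(a,b)$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item The map $\bigwedge^aW\to H^0(\det E)$ has rank at least $ab+1$.
\item There is a rank one sheaf $L$ with $h^0(L)\ge a+b$ and $\deg L\le\deg E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel contains no nonzero decomposable vector. So linear projection from it restricts to a finite morphism $\pi$ from the $ab$-dimensional Grassmannian $\Gr(a,W)$ to the projective space of lines in the image.

(b) Fix a subspace $V'\subset W$ of dimension $a-1$ and a generator $v$ of $\bigwedge^{a-1}V'$. For $V''\supset V'$ of dimension $a+1$, let $E''\subset E$ be the subsheaf generated by $V''$, and put
\[
L''=\det E'',\qquad L=L''+v\wedge E\ \subset\ \det E.
\]
By Cramer's rule, the kernel of $V''\otimes\OO_X\to E''$ is isomorphic to $(L'')^\vee$. So $\deg E''=\deg L''$ by \eqref{dual}. Wedging with $v$ gives a surjection of torsion sheaves $E/E''\to L/L''$. Hence $\deg L\le\deg E$.

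It remains to choose $V''$ so that $L$ has enough sections. The linear spaces
\[
\Pi'=\{V\supset V'\}\cong\P^b,\qquad \Pi''=\{V\subset V''\}\cong\P^a
\]
in $\Gr(a,W)$ meet in a line, and $\pi$ embeds each of them linearly. Their points give sections of $L$, so
\[
h^0(L)\ge a+b+1-\dim\bigl(\pi(\Pi')\cap\pi(\Pi'')\bigr).
\]
Suppose this intersection has dimension $\ge2$ for every $V''$, and put $T=\pi^{-1}(\pi(\Pi'))\setminus\Pi'$. Then every fiber of the morphism $T\to\Gr(2,W/V')$, $V\mapsto(V+V')/V'$, has dimension $\ge2$. Hence $\dim T\ge2(b-1)+2>b$, contradicting the finiteness of $\pi$.
\end{proof}

\section{Lifts obtained from filtrations}\label{sec:lifts}

Throughout this section, $(E,W)$ is the Lazarsfeld--Mukai pair of a primitive sheaf $P$, and $(a,b)$ is its type.

\subsection{Pairs that are not uniform}
For integral curves we only need the case $h=g$ of the following result.

\begin{prop}\label{lift}
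Write $\deg P=2h-2$ with $h\in\frac12\mathbb Z$. Suppose that $h\le g$, that $ab>h$, and that $(E,W)$ is not uniform. Then $X$ carries a $c$-special sheaf for every integer $c\ge\max\{1,h+1-a-b\}$.
\end{prop}

\begin{proof}
Suppose there is no $c$-special sheaf. Then every rank one sheaf $L$ with $h^0(L)\ge r+1\ge2$ and $\deg L<2g-2$ satisfies
\[
\deg L\ge\varphi(r):=\min\{f_h(r),\,2r+c+1\}.
\]
The function $\varphi$ is increasing and concave. Put $w=a+b$, so that $c+w\ge h+1$. Lemma~\ref{filtration} gives $m\ge2$ uniform pairs $(E_i,W_i)$ of types $(a_i,b_i)$, with $\sum a_i=a$ and $\sum b_i=b$. In each case below we find rank one sheaves $L_1,\dots,L_m$ with $h^0(L_i)\ge r_i+1\ge2$ and $\sum\deg L_i\le2h-2$. Their degrees are positive, hence less than $2g-2$, and so
\begin{equation}\label{budget}
\varphi(r_1)+\dots+\varphi(r_m)\le2h-2.
\end{equation}
We show that this is impossible.

\smallskip\noindent\emph{The case $m=2$.} Take $L_i=\det E_i$ and $r_i=a_ib_i$, using Lemma~\ref{PR}(a). There is a nonzero map $L_2\to\sHom(L_1,\det E)$, so $\deg L_1+\deg L_2\le2h-2$ by \eqref{dual} and Lemma~\ref{LMprops}. We have $r_1+r_2+2\ge w$ and
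\[
(r_1+1)(r_2+1)=ab+(a_1b_2-1)(a_2b_1-1)>h.
\]
The first inequality gives $2r_1+c+1\ge h+r_1-r_2$, and the second gives $f_h(r_1)>h-1+r_1-r_2$. Thus $\varphi(r_1)>h-1+r_1-r_2$. Adding the symmetric inequality for $\varphi(r_2)$ contradicts \eqref{budget}.

\smallskip\noindent\emph{The case $m\ge3$.} Take $L_i$ from Lemma~\ref{PR}(b), with $r_i=a_i+b_i-1$. Then $\sum\deg L_i\le\sum\deg E_i=2h-2$. Put $s=w-2m+1\ge1$. Since $r_i\ge1$ and $\sum r_i=(m-1)+s$, concavity and \eqref{budget} give
\begin{equation}\label{budget2}
(m-1)\varphi(1)+\varphi(s)\le2h-2,\qquad\text{where }\varphi(1)=\min\{\tfrac h2+1,\ c+3\}.
\end{equation}

Suppose first that $c+3\le\frac h2+1$. If $s+1\le\frac h2$, then
\[
f_h(s)-2s-\Bigl(\frac h2-1\Bigr)=(s-1)\Bigl(\frac{h}{2(s+1)}-1\Bigr)\ge0,
\]
so $f_h(s)\ge2s+c+1$. If $s+1\ge\frac h2$, then $f_h(s)\ge h+s-2$. Hence the left side of \eqref{budget2} is at least the smaller of
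\begin{align*}
(m-1)(c+3)+2s+c+1&=m(c-1)+2w\ge2(c-1+w)\ge2h,\\
(m-1)(c+3)+h+s-2&=(m-1)(c+1)+h+w-3\ge2h-1,
\end{align*}
where the first line uses $c\ge1$. This is a contradiction.

Suppose now that $\varphi(1)=\frac h2+1$. As $\varphi(s)\ge\varphi(1)$, inequality \eqref{budget2} forces $m=3$. So $w=s+5$ and $\varphi(s)\le h-4$. Since $2s+c+1\ge h+s-3>h-4$, we must have $f_h(s)\le h-4$. Therefore
\[
h\ge(s+1)(s+4)>\tfrac14(s+5)^2=\tfrac14(a+b)^2\ge ab,
\]
again a contradiction.
\end{proof}

\subsection{Uniform pairs}
On a surface, Lemma~\ref{PR}(a) rules out uniformity at once. In higher dimension $H$ has more sections, and a further argument is needed.

\begin{prop}\label{notuniform}
Let $c\ge1$, and suppose that $\gr(C)\ge c$ for every integral curve section $C$. Let $Y\in|H|$ be integral, and let $P$ be a Brill--Noether special sheaf on $Y$ with $\gamma(P)=c$. Then $P$ is primitive as a sheaf on $X$, and $(E,W)$ is not uniform.
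\end{prop}

\begin{proof}
We have $P^D=\sHom_Y(P,H|_Y)=P^\dagger$, and $X$ is regular at the generic point of $Y$. So $P$ is primitive, with $a,b\ge2$, $ab>g$ and $a+b=g+1-c$. By Lemma~\ref{LMprops}, $\det E\subset H$. Thus each $V\in\Gr(a,W)$ determines, up to a scalar, a section $s_V\in H^0(X,H)$. Where $s_V$ does not vanish, $V\otimes\OO_X\to E$ is an isomorphism by Cramer's rule.

Suppose that $(E,W)$ is uniform. Then all the $s_V$ are nonzero, and by Lemma~\ref{PR}(a) they span a space of dimension $\ge g+2$. Since $h^0(H)=g+n-1$, we get $n\ge3$. Moreover, their common zero locus is the preimage under the finite map $\phi$ of a linear space of dimension $\le n-4$. By Lemma~\ref{bertini}, we can choose an integral surface section $S$ avoiding this locus, such that $C=S\cap Y$ is an integral curve. Then $E$ is locally free near $S$, and $F=E|_S$ is a vector bundle generated by $W$, with determinant $H|_S$.

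\smallskip\noindent\emph{Step 1. At the generic point of $S$, any $a-1$ independent elements of $W$ are independent in $F$, and any $a+1$ independent elements of $W$ span $F$.}

Let $x$ be a smooth closed point of $S$, and let $W_x\subset W$ be the subspace of sections vanishing at $x$. It has dimension $b\ge2$. If a subspace $V'$ of dimension $a-1$ violates the first claim, then $V'\cap W_x\ne0$. If a subspace $V''$ of dimension $a+1$ violates the second, then $\dim V''\cap W_x\ge2$. So we can choose $V\in\Gr(a,W)$, containing $V'$ or contained in $V''$ respectively, with $\dim V\cap W_x\ge2$. Then $s_V$ vanishes on $S$, and it vanishes to order $\ge2$ at $x\in X$. The first property makes $s_V$ a nonzero linear combination of the $n-2$ equations of $S$. These are part of a regular system of parameters of $X$ at $x$, contradicting the second property.

\smallskip\noindent\emph{Step 2. We have $H^0(F^\vee)=0$, $H^0(F)=W$ and $\dim\End(F)\ge2$.}

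By Step 1, $W$ injects into $H^0(F)$. A map $F\to\OO_S$ kills a subspace of $W$ of dimension $a+b-1\ge a+1$, so it is zero. Thus $H^0(F^\vee)=0$, and $H^2(F)=0$ by Serre duality. Restricting \eqref{LM} to $S$ gives
\[
0\to\OO_S^{\oplus a}\to F\to A\to0.
\]
The determinant of the first map defines $C$, so $A$ is a torsion free sheaf of rank one on $C$. We have $h^0(A)=h^0(F)-a\ge b$ and $h^1(A)=h^1(F)+a\ge a$. Since $\gr(C)\ge c=g+1-a-b$, both are equalities. Hence $H^0(F)=W$ and $\chi(F^\vee)=\chi(F)=a+b$. Tensoring the sequence with $F^\vee$, we find
\[
2\dim\End(F)\ge\chi(F^\vee\otimes F)=a(a+b)+a(b-a)-(2g-2)=2(ab-g+1)\ge4.
\]

\smallskip\noindent\emph{Step 3. Conclusion.}

By Step 2, $\End(F)$ contains a nontrivial idempotent or a nonzero element of square zero. Either way, there is an endomorphism $\psi$ of generic rank $e$ with $1\le e\le a/2$. The subspace $\psi(W)\subset W$ generates the image of $\psi$. It has dimension $>e$, since otherwise this image would be a trivial quotient of $F$. Step 1 then gives $e+1\ge a$, so $a=2$. Neither $\psi(W)$ nor $W\cap\ker\psi$ spans $F$ generically, so by Step 1 each has dimension $\le2$. Hence $a=b=2$ and $g<4$. But then $c=g-3\le0$, a contradiction.
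\end{proof}

\section{Brill--Noether special curve sections}\label{sec:proof}

\subsection{Integral sections}

\begin{theorem}\label{integral}
If $X$ is not exceptional, then $\gr(Y)=\gr(X)$ for every integral linear section $Y$.
\end{theorem}

\begin{proof}
Let $c$ be the least value of $\gr$ on the integral curve sections of $X$. By Lemmas~\ref{bertini} and~\ref{restrict}, every integral linear section $Y$ satisfies $c\le\gr(Y)\le\gr(X)$. So we must prove that $\gr(X)\le c$. This is trivial if $c=\infty$ or $n=1$, and for $c=0$ it is Proposition~\ref{hyper}.

Let $1\le c<\infty$ and $n\ge2$, and argue by induction on $n$. Choose an integral curve section $C$ with $\gr(C)=c$, and a divisor $Y\in|H|$ containing it. Then $Y$ is integral, and it is not exceptional by Remark~\ref{rem:exceptional}. By induction, it carries a Brill--Noether special sheaf $P$ with $\gamma(P)=c$. By Proposition~\ref{notuniform}, the Lazarsfeld--Mukai pair of $P$ on $X$ is not uniform. Proposition~\ref{lift}, with $h=g$, gives a $c$-special sheaf on $X$, and Proposition~\ref{RR} gives $\gr(X)\le c$.
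\end{proof}

\subsection{Reducible and non-reduced sections}

\begin{prop}\label{every}
Every curve section $C$ satisfies $\gr(C)\le\gr(X)$.
\end{prop}

\begin{proof}
Let $L$ be Brill--Noether special on $X$. Let $s_i$ be the equations of $C$, and $s_i'$ those of an integral curve section. The equations $(1-t)s_i+ts_i'$ define a flat family $\mathcal C$ over $k[t]_{(t)}$, with special fiber $C$ and geometrically integral generic fiber. By Lemma~\ref{restrict}, applied after extending the ground field, $L$ induces a rank one sheaf on the generic fiber with $h^0\ge h^0(L)$ and $h^1\ge h^0(L^\dagger)$.

This sheaf is stable. By Langton's theorem \cite[Theorem~2.B.1]{HL}, it has a flat extension $\mathcal A$ to $\mathcal C$ whose special fiber $A$ is semistable. As $\mathcal A$ is torsion free of rank one on the integral scheme $\mathcal C$, the sheaves $\mathcal A/t\mathcal A$ and $\OO_{\mathcal C}/t\OO_{\mathcal C}$ have equal lengths at the generic points of $C$. So $A$ has rank one. By semicontinuity, it is Brill--Noether special with $\gamma(A)\le\gamma(L)$.
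\end{proof}

In the other direction, the difficulty is that all sections of a semistable sheaf may vanish on some component. We therefore pass to a subquotient, whose support may be smaller.

\begin{lemma}\label{subquotient}
Let $n=2$, let $C\in|H|$, and assume that $X$ is smooth at the generic points of $C$. Let $A$ be a semistable rank one sheaf on $C$ with $1\le\alpha=h^0(A)\le\beta=h^1(A)$. Then $A$ has a primitive subquotient $P$, of degree $t(2g-2)$ on $X$ with $0<t\le1$, such that
\[
h^0(P)\ge\alpha,\qquad h^0(P^D)=h^1(P)\ge(1-t)\alpha+t\beta.
\]
\end{lemma}

\begin{proof}
On pure one-dimensional sheaves, $P\mapsto P^D$ is an exact duality. It preserves degrees and, by Serre duality, exchanges $h^0$ and $h^1$. Put $\lambda=(\beta-\alpha)/(2g-2)\ge0$ and $\chi_\lambda=\chi+\lambda\deg$, with degrees taken on $X$. For a pure one-dimensional sheaf $P$, the following two conditions are equivalent, as one sees by taking $Q=P/P'$:
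\begin{align}
h^0(P)&\ge\alpha+\chi_\lambda(P')&&\text{for all subsheaves }P'\subset P,\label{sub}\\
h^1(P)&\ge\alpha+\lambda\deg P-\chi_\lambda(Q)&&\text{for all quotients }Q\text{ of }P.\label{quot}
\end{align}
Semistability says that $\chi_\lambda\le0$ on the subsheaves of $A$, so $A$ satisfies \eqref{sub}. Among the pure one-dimensional subquotients of $A$ satisfying these conditions, choose $P$ of least degree. Taking $P'=0$ and $Q=0$ gives the stated bounds.

The subsheaf generated by $H^0(P)$ satisfies \eqref{sub}, so it has the same degree as $P$. Next, let $G\subset P^D$ be the saturation of the subsheaf generated by $H^0(P^D)$. Then $G^D$ is a pure quotient of $P$ with $h^1(G^D)=h^1(P)$. It satisfies \eqref{quot} because $\lambda\ge0$, so $\deg G=\deg P$. Thus $P$ and $P^D$ are generated by global sections at the generic points of their support.
\end{proof}

\begin{prop}\label{some}
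If $X$ is not exceptional and $C$ is an admissible curve section, then $\gr(X)\le\max\{1,\gr(C)\}$.
\end{prop}

\begin{proof}
We may assume that $n\ge2$. First we find an \emph{integral} surface section $S\supset C$ that is smooth at the generic points of $C$. For $n=2$, take $S=X$. For $n\ge3$, the surface sections containing $C$ are the fibers of $\operatorname{Bl}_CX\to\P^{n-2}$. By admissibility, we can pick a closed point on each component of $C$ so that one fiber, hence a general fiber, is smooth at all these points. The generic fiber is then integral with a smooth rational point, so it is geometrically integral. Take $S$ to be a general fiber.

Let $A$ be Brill--Noether special on $C$, and put $c=\max\{1,\gamma(A)\}$. We work on $S$. Replacing $A$ by the semistable sheaf $A^D$ if necessary, we may assume that $\alpha=h^0(A)\le\beta=h^1(A)$. Take $P$ and $t$ from Lemma~\ref{subquotient}, and let $(E,W)$ be the Lazarsfeld--Mukai pair of $P$, of type $(a,b)$. Then $\deg P=2h-2$ with $h=(1-t)+tg\le g$, and
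\[
ab\ge(1-t)\alpha^2+t\alpha\beta>h,\qquad h+1-a-b\le(1-t)(2-2\alpha)+t\gamma(A)\le c.
\]

If $(E,W)$ is not uniform, then $S$ carries a $c$-special sheaf by Proposition~\ref{lift}. If it is uniform, then $h^0(\det E)>h+1$ by Lemma~\ref{PR}(a). In this case $t<1$, since for $t=1$ we would have $\det E\subset H|_S$ and $h^0(H|_S)=h+1$. As $\det E$ has degree $2h-2<2g-2$, it is $c$-special by Remark~\ref{zero}.

In both cases, Lemma~\ref{numres} shows that the integral curve sections of $S$ have $\gr\le c$. They are curve sections of $X$, so $\gr(X)\le c$ by Theorem~\ref{integral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The statements about $\gr$ are Theorem~\ref{integral} and Propositions~\ref{every} and~\ref{some}. The two propositions give (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(i). Finally, (ii)$\Rightarrow$(iii) because integral curve sections exist by Lemma~\ref{bertini}.
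\end{proof}

\subsection{Cones and tangent developables}

\begin{proof}[Proof of Theorem~\ref{points}]
Canonical curves are projectively normal by Noether's theorem \cite{SD}. So the cones $S,S'\subset\P^g$ over $C,C'$ are normal surfaces with canonical curve sections. The homogeneous coordinate rings of $C$ and $C'$ are Cohen--Macaulay, so their quotients by the equation of $\Pi$ both equal the homogeneous coordinate ring of $Z=C\cap\Pi=C'\cap\Pi$. Hence the cone $C_0$ over $Z$ is a hyperplane section of both $S$ and $S'$, and it is admissible on both. Since $C$ and $C'$ are not hyperelliptic, we have $\gr(C),\gr(C')\ge1$, and Theorem~\ref{main} gives
\[
\gr(C)=\gr(S)=\max\{1,\gr(C_0)\}=\gr(S')=\gr(C').
\]
A line bundle with $h^0,h^1\ge2$ and Clifford index less than $\lfloor\frac{g-1}2\rfloor$ is Brill--Noether special. The Clifford index of a smooth curve is therefore $\min\{\gr,\lfloor\frac{g-1}2\rfloor\}$, which gives the last assertion.
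\end{proof}

Cuspidal rational curves were used by Eisenbud and Harris \cite{EH83} to prove the Brill--Noether theorem in characteristic zero. The bound below is also the one under which Green's conjecture for general curves is proved in \cite{AFPRW}.

\begin{cor}\label{cusps}
Let $p=\operatorname{char}k\ne2$, and let $C$ be an integral rational curve whose only singularities are $g\ge3$ ordinary cusps. Then $C$ is Brill--Noether general if and only if $p=0$ or $2p\ge g+2$.
\end{cor}

\begin{proof}
Let $x$ be a coordinate on the normalization, such that the cusps lie at the roots of a polynomial $F_0$ of degree $g$. If $0<2p<g+2$, then $x^p$ defines a Brill--Noether special pencil of degree $p$ on $C$.

For the converse, let $T\subset\P^g$ be the tangent developable of the rational normal curve. Its function field is $k(x,y)$, and its linear forms are the $F(x)+yF'(x)$ with $\deg F\le g$. For $p\ne2$, it is arithmetically Gorenstein of degree $2g-2$, with $\omega_T\cong\OO_T$ \cite[\S5]{AFPRW}. The differentials $d(F/F_0)$ span $H^0(\omega_C)$, so the hyperplane given by $F_0$ cuts out the canonical model of $C$. This model is isomorphic to $C$ by \cite{Har}, since $C$ is not hyperelliptic: a map $\P^1\to\P^1$ of degree two cannot ramify at three points.

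If $C$ is Brill--Noether special, Theorem~\ref{main} thus gives subspaces $U,V\subset k(x,y)$, of dimensions $a,b\ge2$ with $ab>g$, such that $UV$ consists of linear forms. Linear forms have degree $\le1$ in $y$. By unique factorization in $k(x)[y]$, after rescaling and possibly exchanging $U$ and $V$, we may assume that $1\in U\subset k(x)$. For $u\in U$ and $0\ne F+yF'\in V$, we get $(uF)'=uF'$, so $u'=0$. Hence $p>0$ and $U\subset k(x^p)$, and the polar divisor of $U$ has degree $\ge p(a-1)$. Each such $F$, viewed as a section of $\OO_{\P^1}(g)$, vanishes on this divisor. So $b\le g+1-p(a-1)$. Now $ab>g$ gives
\[
(a-1)g>a\bigl(p(a-1)-1\bigr)\ge a(a-1)(p-1),
\]
and therefore $g>2p-2$.
\end{proof}

\end{document}
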